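\documentclass[11pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, top=3cm, bottom=2cm, left=2.5cm, right=2.5cm, includefoot]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\setlist[enumerate]{topsep=2pt,itemsep=0pt,parsep=0pt,label=\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\title{A Short Proof of the Two Paths Theorem for Braces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A brace is a connected bipartite graph in which every matching with at most two edges extends to a perfect matching.
Giannopoulou and Wiederrecht proved that no two disjoint alternating paths cross over a conformal cycle $C$ of a brace $B$ if and only if $B$ excludes $K_{3,3}$ as a matching minor and can be reduced, along trisums, to a planar brace in which $C$ bounds a face.
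We give a short proof of their theorem.
Its main step replaces the rerouting of subdivisions of $K_{3,3}$ by unique factorisation of polynomials.
Like the original proof, ours uses the structure theorem for Pfaffian braces.
\end{abstract}

\section{Introduction}\label{sec:introduction}

In graph minor theory, linking two pairs of vertices is a question about planarity.
A \emph{cross} over a cycle $C$ is a pair of disjoint paths, each meeting $C$ exactly in its two endpoints, such that these endpoints \emph{interleave}: they can be named $s_1,t_1$ and $s_2,t_2$ so that $s_1,s_2,t_1,t_2$ lie on $C$ in this cyclic order.
The Two Paths Theorem \cite{seymour,shiloach,thomassen} says that $C$ has no cross precisely when the graph can be reduced, along separations of order at most three, to a planar graph in which $C$ bounds a face.

For digraphs the corresponding problem is NP-complete \cite{fhw}.
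Giannopoulou and Wiederrecht \cite{gw} showed that a Two Paths Theorem does hold for alternating paths in bipartite graphs, provided that the perfect matching may be chosen together with the paths.
Their result has been used in the structure theory of matching minors \cite{flatwall,singlecrossing} and, recently, to bound the number of edges of solid bricks \cite{zhangli}.
The purpose of this paper is to give it a short proof.
We begin with the necessary definitions.

Graphs are finite and simple.
A connected graph is \emph{matching covered} if each of its edges lies in a perfect matching.
A \emph{brace} is a connected bipartite graph on at least four vertices in which every matching with at most two edges extends to a perfect matching.
A subgraph $H$ of $G$ is \emph{conformal} if $G-V(H)$ has a perfect matching.
Given a matching $M$, a path or cycle $P$ is \emph{$M$-alternating} if every vertex of degree two in $P$ is covered by an edge of $M\cap E(P)$.
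To \emph{bicontract} a vertex of degree two is to identify it with its two neighbours and to discard loops and parallel edges.
The \emph{matching minors} of $G$ are the graphs that arise from its conformal subgraphs by bicontractions, and $G$ is \emph{$K_{3,3}$-free} if $K_{3,3}$ is not among them.

\paragraph{Notational Conventions}
The colour classes of a bipartite graph are called $V_1$ and $V_2$.
A vertex set is \emph{balanced} if it has equally many vertices in both classes, and \emph{monochromatic} if it is contained in one class.
A \emph{quad} is a balanced set of four vertices.
When we write a quad as $\{a_1,a_2,b_1,b_2\}$, we mean that $a_1,a_2\in V_1$ and $b_1,b_2\in V_2$.
A quad $K$ is a \emph{trisector} of $B$ if $B-K$ has at least three components.
We identify components with their vertex sets, and $N(X)$ is the set of vertices outside $X$ with a neighbour in $X$.

\medskip
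A bipartite graph with a perfect matching is \emph{Pfaffian} if its edges can be given signs $\pm1$ such that the product of the signs on every conformal cycle of length $2k$ is $(-1)^{k-1}$.
Equivalently, all perfect matchings contribute with the same sign to the determinant of the signed biadjacency matrix.

\begin{theorem}[Little \cite{little75}, see also \cite{littlerendl,rst}]\label{thm:little}
Matching minors of Pfaffian bipartite graphs are Pfaffian.
A bipartite graph with a perfect matching is Pfaffian if and only if it is $K_{3,3}$-free.
\end{theorem}

\begin{definition}[Trisum]
Let $B_1,B_2,B_3$ be bipartite graphs, any two of which intersect exactly in the same $4$-cycle $K$.
Suppose that $K$ is conformal in each $B_i$ and that each $B_i$ has a vertex outside $K$.\footnote{The last requirement is the convention of \cite{rst}. It is tacit in \cite{gw}.}
A graph obtained from $B_1\cup B_2\cup B_3$ by deleting some, possibly none, of the edges of $K$ is a \emph{trisum} of $B_1,B_2,B_3$ at $K$.
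\end{definition}

\begin{theorem}[McCuaig \cite{mccuaig}; Robertson, Seymour, and Thomas \cite{rst}]\label{thm:structure}
Every Pfaffian brace is the Heawood graph or can be built from planar braces by repeated trisums.
\end{theorem}

The Heawood graph has girth six.
So a Pfaffian brace with a $4$-cycle and no trisector is planar, and this is all that we need from Theorem~\ref{thm:structure}.

\subsection{The Two Paths Theorem for Braces}

\begin{definition}[Matching Cross]
Let $C$ be a cycle in a bipartite graph $B$.
A cross $P_1,P_2$ over $C$ is a \emph{matching cross} if $B$ has a perfect matching $M$ for which both paths are $M$-alternating.
It is a \emph{conformal cross} if, in addition, $C\cup P_1\cup P_2$ is conformal.
\end{definition}

Suppose that $C=(a_1,b_1,a_2,b_2)$ is a $4$-cycle and that $P_1\cup P_2$ is conformal for a cross $P_1,P_2$ over $C$.
Then $P_1\cup P_2+a_1b_1+a_2b_2$ is a conformal cycle, and so it is alternating for some perfect matching.
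Hence the conformal crosses over a $4$-cycle are exactly the crosses whose union is conformal.

\begin{definition}[$C$-Reduction]
Let $C$ be a cycle in a brace $B$.
Suppose that $B$ is a trisum of braces $H,B_1,B_2$ at a $4$-cycle $K$, where $C\subseteq H$ and $V(C)\cap V(K)$ is monochromatic.
Then $H$ is a \emph{first order $C$-reduction} of $B$.
A \emph{$C$-reduction} of $B$ is the result of zero or more successive first order $C$-reductions.
\end{definition}

The following is the main theorem of \cite{gw}.
It is stated there for conformal cycles, an assumption that our proof does not use.

\begin{theorem}[Giannopoulou and Wiederrecht \cite{gw}]\label{thm:main}
Let $C$ be a cycle in a brace $B$.
There is \textbf{no} matching cross over $C$ in $B$ if and only if $B$ is $K_{3,3}$-free and has a planar $C$-reduction in which $C$ bounds a face.
\end{theorem}

\paragraph{Earlier work}
The only proof of Theorem~\ref{thm:main} known to us is the one in \cite{gw}, which has three parts.
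Planar braces are treated through the tight cuts on the two sides of $C$.
For the other Pfaffian braces, crosses are traced through trisums and the Heawood graph is inspected separately.
In a non-Pfaffian brace, a conformal subdivision of $K_{3,3}$ is rerouted, in many stages and cases, until it contains a prescribed $4$-cycle.
These parts rest on Theorem~\ref{thm:structure} and on further lemmas of McCuaig about cubes, M\"obius ladders, and paths in planar braces.

We need none of these further lemmas, and we quote no result of \cite{gw}.
We do borrow one idea from that paper: close a subpath of $C$ to a $4$-cycle by a new edge, and extract a cross over $C$ from a cross over this $4$-cycle.
Applied to every subpath of length three, this idea also disposes of the planar case and of the Heawood graph.

The rerouting is replaced by an algebraic argument whose ingredients have a long history.
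Lemma~\ref{lem:irreducible} goes back to Frobenius \cite{frobenius}.
Lemma~\ref{lem:condensation} is the graphical condensation of Propp \cite{propp} and Kuo \cite{kuo}, with the term that vanishes in the plane left in.
Determinantal representations were obtained from factorisations of Rayleigh differences by Kummer, Plaumann, and Vinzant \cite{kpv} and by Al Ahmadieh and Vinzant \cite{av}.
Their criteria ask for all of these differences to factor.
The new point here is that, in a brace, one factorisation forces all those that we need.

\paragraph{Organisation of the Paper and Proof of Theorem~\ref{thm:main}}
Section~\ref{sec:conformal} contains the algebraic argument.
It gives the following result of \cite{gw}, stated here in terms of Pfaffian graphs, without using Theorem~\ref{thm:little} or Theorem~\ref{thm:structure}.

\begin{proposition}\label{prop:conformal}
Let $C$ be a $4$-cycle in a brace $B$.
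Then $B$ is Pfaffian if and only if there is \textbf{no} conformal cross over $C$.
\end{proposition}

In Section~\ref{sec:sums} we describe one small subgraph that does all of our routing through trisums.
Sections~\ref{sec:finding} and~\ref{sec:excluding} then prove the two directions of the theorem.

\begin{proposition}\label{prop:finding}
If a cycle $C$ in a brace $B$ has no matching cross, then $B$ is Pfaffian and has a planar $C$-reduction in which $C$ bounds a face.
\end{proposition}

\begin{proposition}\label{prop:excluding}
If a Pfaffian brace $B$ has a planar $C$-reduction in which the cycle $C$ bounds a face, then $C$ has no matching cross in $B$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:little} we may replace `$K_{3,3}$-free' by `Pfaffian'.
The two implications are then Propositions~\ref{prop:finding} and~\ref{prop:excluding}.
\end{proof}

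All three propositions are trivial for $C_4$, the only brace on four vertices.
From now on, braces have at least six vertices.

\section{Conformal Crosses over $4$-Cycles}\label{sec:conformal}

We use the standard description of braces.

\begin{theorem}[\cite{plummer80,plummer86}]\label{thm:braces}
For a bipartite graph $B$ with $|V_1|=|V_2|=n\geq3$, the following are equivalent.
\begin{enumerate}
\item $B$ is a brace.
\item $|N(S)|\geq|S|+2$ for all $S\subseteq V_1$ with $1\leq|S|\leq n-2$.
\item $B-K$ has a perfect matching for every quad $K$.
\end{enumerate}
Moreover, such a graph is $3$-connected.
\end{theorem}

Three consequences for a brace $B$ will be used without further mention.
Adding edges between $V_1$ and $V_2$ yields a brace.
For all $u\in V_1$ and $v\in V_2$, the graph $B-u-v$ is matching covered.
Finally, for every quad $K$, each component of $B-K$ has a perfect matching and hence is balanced.

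For the rest of this section fix a brace $B$ with $n=|V_1|$, and take a variable $x_e$ for each edge $e$.
The \emph{variables at} a vertex are those of its incident edges.
For $G\subseteq B$ let
\[
m(G)=\sum_{M}\ \prod_{e\in M}x_e,
\]
where $M$ ranges over the perfect matchings of $G$.
Put $p=m(B)$, and put $p_{uv}=m(B-u-v)$ for $u\in V_1$ and $v\in V_2$.
Writing $\partial_f$ for the derivative with respect to $x_f$, we have $\partial_{uv}p=p_{uv}$ for every edge $uv$.
Recall that if a non-zero polynomial over an integral domain is homogeneous in some set of variables, then so are its factors.

\begin{lemma}\label{lem:irreducible}
The polynomial $p$ and all $p_{uv}$ are irreducible in $\Z[x]$ and in $\F_2[x]$.
\end{lemma}

\begin{proof}
Each of them is $m(G)$ for a matching covered graph $G$, so the variables of all edges of $G$ occur in it.
Let $m(G)=gh$.
For each vertex $w$ of $G$, the polynomial $m(G)$ is homogeneous of degree one in the variables at $w$.
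So one of $g$ and $h$ contains all of these variables and the other contains none.
Since $G$ is connected, one of the factors is constant.
It is a unit, because all coefficients of $m(G)$ equal one.
\end{proof}

\begin{lemma}\label{lem:condensation}
For distinct $a,u\in V_1$ and distinct $b,v\in V_2$ there is $r\in\Z[x]$ with
\[
p_{ab}\,p_{uv}+p_{ub}\,p_{av}=p\cdot m(B-\{a,b,u,v\})+2r .
\]
Moreover, $r=0$ unless $B$ has an $a$-$u$-path and a $b$-$v$-path that are disjoint and whose union is conformal.
\end{lemma}

\begin{proof}
A monomial of any of the three products describes a multigraph in which $a,b,u,v$ have degree one and all other vertices have degree two.
This multigraph consists of two paths, some doubled edges, and some number $k$ of even cycles.
In particular, the union of the two paths is conformal.
To compute the coefficient of the monomial in a product, we distribute the edges alternately between the two matchings.
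Each cycle allows two choices, while the endpoints and the parity of a path allow one choice or none.
Thus the monomial has coefficient $2^k$ in the two products listed below, and coefficient zero in the third.
\[
\begin{array}{l|l}
\text{the paths join} & \text{the monomial occurs in}\\ \hline
a\text{ to }b\text{ and }u\text{ to }v & p_{ab}\,p_{uv}\ \text{ and }\ p\cdot m(B-\{a,b,u,v\})\\
a\text{ to }v\text{ and }u\text{ to }b & p_{ub}\,p_{av}\ \text{ and }\ p\cdot m(B-\{a,b,u,v\})\\
a\text{ to }u\text{ and }b\text{ to }v & p_{ab}\,p_{uv}\ \text{ and }\ p_{ub}\,p_{av}
\end{array}
\]
Let $r$ be the sum of the terms of the last kind in $p_{ab}\,p_{uv}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conformal}]
Let $C=(a,b,a',b')$ with $a,a'\in V_1$.

Suppose first that $B$ is Pfaffian and that $P_1,P_2$ is a conformal cross over $C$.
Adding either perfect matching of $C$ to $P_1\cup P_2$ gives a conformal cycle.
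These two cycles have the same length, hence the same sign.
The product of their signs is the sign of $C$, which is $-1$ because $C$ is a conformal $4$-cycle.
This is a contradiction.

Now suppose that there is no conformal cross over $C$.
Put $q=p_{ab}$, and for each edge $f$ consider the Rayleigh difference
\[
\Delta_f=q\,\partial_fp-p\,\partial_fq ,
\]
which is homogeneous of degree $2n-2$.
If an edge $uv$ is incident with $a$ or $b$, then $\partial_{uv}q=0$ and $\Delta_{uv}=p_{ub}\,p_{av}$.
Otherwise $\Delta_{uv}=2r-p_{ub}\,p_{av}$, with $r$ as in Lemma~\ref{lem:condensation}.
Hence
\begin{equation}\label{eq:start}
\Delta_{uv}\equiv p_{ub}\,p_{av}\pmod 2\quad\text{for every edge }uv,
\qquad\text{and}\qquad
\Delta_{a'b'}=-p_{a'b}\,p_{ab'} .
\end{equation}

Say that an edge $f=uv$ \emph{splits} if $\Delta_f$ is a product of two non-constant polynomials in $\Z[x]$.
Such factors are homogeneous and non-zero modulo $2$, so they keep their degrees modulo $2$.
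By \eqref{eq:start}, Lemma~\ref{lem:irreducible}, and unique factorisation in $\F_2[x]$, they reduce to $p_{ub}$ and $p_{av}$.
After dividing them by their contents, which are odd, we obtain
\[
\Delta_f=c_f\,\alpha_f\,\beta_f,\qquad c_f\in\Z\setminus\{0\},\qquad \alpha_f\equiv p_{ub},\quad \beta_f\equiv p_{av}\pmod 2 .
\]
Here $\alpha_f$ and $\beta_f$ are primitive and homogeneous of degree $n-1$.
Their reductions are irreducible, so they are primes of $\Z[x]$.
Like $\Delta_f$, the polynomial $\alpha_f$ is homogeneous in the variables at $u$.
Its reduction contains none of these variables, so neither does $\alpha_f$.

\medskip\noindent
\textbf{Claim.} \emph{Let $f=uv$ be an edge of $B-a-b$ that splits.
Then every edge $g$ of $B$ at $u$ splits with $\alpha_g=\pm\alpha_f$, and every edge $g$ of $B$ at $v$ splits with $\beta_g=\pm\beta_f$.}

\smallskip
By symmetry we may assume that $g=uw$.
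No perfect matching has two edges at $u$, so $\partial_g\partial_fp=\partial_g\partial_fq=0$.
Therefore $\partial_g\Delta_f=\partial_gq\,\partial_fp-\partial_gp\,\partial_fq$, which gives
\[
(\partial_fq)\,\Delta_g=(\partial_gq)\,\Delta_f-q\,\partial_g\Delta_f .
\]
The prime $\alpha_f$ divides $\Delta_f$ and does not contain $x_g$, so it divides the right-hand side.
It does not divide $\partial_fq=m(B-\{a,b,u,v\})$, which is non-zero and of degree $n-2$.
Hence $\alpha_f$ divides $\Delta_g$, so $g$ splits and $\alpha_f$ equals $\pm\alpha_g$ or $\pm\beta_g$.
The second option is impossible, as $\beta_g\equiv p_{aw}$ contains variables at $u$.
This proves the claim.

\medskip
The edge $a'b'$ splits by \eqref{eq:start}, and $B-a-b$ is connected.
So the claim shows that all edges of $B-a-b$ split, that $\pm\alpha_f$ is the same for all edges $f$ of $B$ at a vertex $u\in V_1\setminus\{a\}$, and likewise for $\pm\beta_f$ at a vertex $v\in V_2\setminus\{b\}$.
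The edges at $a$ split with $\alpha_f=\pm q$, and those at $b$ with $\beta_f=\pm q$.
Consequently there are non-zero polynomials $\alpha_u$ and $\beta_v$, with $\alpha_a=\beta_b=q$, and non-zero integers $c_{uv}$ such that
\[
\Delta_{uv}=c_{uv}\,\alpha_u\,\beta_v\qquad\text{for every edge }uv .
\]
Let $A$ be the $V_1\times V_2$ matrix with entry $c_{uv}x_{uv}$ if $uv$ is an edge, and entry zero otherwise.
For $u\in V_1$, the operator $\sum_{v\in N(u)}x_{uv}\partial_{uv}$ fixes $p$.
It fixes $q$ if $u\neq a$, and annihilates $q$ if $u=a$.
So $\sum_{v\in N(u)}x_{uv}\Delta_{uv}$ equals $0$ for $u\neq a$, and equals $qp$ for $u=a$.
Dividing by $\alpha_u$, we get
\[
A\,(\beta_v)_{v\in V_2}=p\,\mathbf e_a ,
\]
where $\mathbf e_a$ is the unit vector of $a$.
By Cramer's rule, $p$ divides $\beta_b\det A=q\det A$.
As $p$ is prime and has larger degree than $q$, it divides $\det A$.
Now $\det A$ has the same monomials as $p$, so $\det A=\lambda p$ for a non-zero constant $\lambda$.
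In other words, $\operatorname{sgn}(M)\prod_{e\in M}c_e=\lambda$ for every perfect matching $M$.
Thus the signs of the $c_e$ show that $B$ is Pfaffian.
\end{proof}

\section{Paths through Trisums}\label{sec:sums}

Every component that is cut off by a quad contains the following configuration.

\begin{lemma}\label{lem:tripod}
Let $K$ be a quad in a brace $B$ and let $X$ be a component of $B-K$.
Let $a\in K$, and let $b_1,b_2$ be the vertices of $K$ in the other colour class.
There are a perfect matching $N_0$ of $B[X]$ and $N_0$-alternating paths $R_1,R_2$ such that $R_j$ joins $a$ to $b_j$ and has its interior in $X$, and $R_1\cap R_2$ is a path of positive even length starting at $a$.
\end{lemma}

\begin{proof}
By symmetry let $K\cap V_1=\{a,a'\}$.
Take any perfect matching $N_0$ of $B[X]$.
The vertex $a$ has a neighbour $y\in X$, since otherwise $X\cap V_2$ would have at most $|X\cap V_2|+1$ neighbours, contrary to Theorem~\ref{thm:braces}.
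For $j\in\{1,2\}$, a perfect matching of $B-\{a,a',y,b_{3-j}\}$ matches $X\cap V_1$ into the set $((X\cap V_2)\setminus\{y\})\cup\{b_j\}$, which has the same size.
It therefore contains a perfect matching of $B[X\cup\{b_j\}]-y$.
The symmetric difference of the latter with $N_0$ contains a $y$-$b_j$-path that starts with an edge of $N_0$.
Add the edge $ay$ to this path to obtain $R_j$.

Traverse both paths from $a$, and let $c$ be the last vertex of $R_2$ on $R_1$.
Then $c\in X$, and the edge of $N_0$ at $c$ lies on both paths.
By the choice of $c$, this edge precedes $c$ on $R_2$.
Hence $c\in V_1$, and the edge precedes $c$ on $R_1$ as well.
Replace the part of $R_2$ before $c$ by the part of $R_1$ before $c$.
\end{proof}

We call $R_1\cup R_2$ a \emph{tripod} in $X$ with \emph{root} $a$.
Let $S$ be its $b_1$-$b_2$-path, and for $j\in\{1,2\}$ let $N_j$ be the symmetric difference of $N_0$ and $E(R_j)$.
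We record what this switch achieves.
\begin{enumerate}[label=(T)]
\item\label{tripod} $N_j$ is a perfect matching of $B[X\cup\{a,b_j\}]$, and both $R_j$ and $S$ are $N_j$-alternating.
It contains both end-edges of $R_j$, and of the two end-edges of $S$ exactly the one at $b_j$.
\end{enumerate}

Let $K=\{a_1,a_2,b_1,b_2\}$ be a quad in a brace $B$, and let $X$ be a non-empty union of components of $B-K$.
We denote by $B_X$ the union of $B[X\cup K]$ and the $4$-cycle $(a_1,b_1,a_2,b_2)$.
If $B$ is a trisum at this $4$-cycle, then its three summands are of this form.
The first two parts of the next lemma are known, see \cite{mccuaig,rst}.

\begin{lemma}\label{lem:summands}
In this situation the following hold, where in \textup{ii)} and \textup{iii)} we assume that $B-K$ has two components $X_1,X_2$ outside $X$.
\begin{enumerate}
\item $B_X$ is a brace.
\item If $B$ is Pfaffian, then so is $B_X$.
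\item Let $C$ be a cycle of $B[X\cup K]$ such that $V(C)\cap K$ is monochromatic.
If $C$ has a matching cross in $B_X$, then it has one in $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) We check the second condition of Theorem~\ref{thm:braces} for a set $U\subseteq V_1\cap(X\cup K)$ with $1\leq|U|\leq|X|/2$.
If $U\cap K=\emptyset$, then $U$ has the same neighbours in $B_X$ as in $B$.
Otherwise $b_1$ and $b_2$ are neighbours of $U$ in $B_X$.
With $Y=V(B)\setminus(X\cup K)$, we then have
\[
|N_{B_X}(U)|+|Y\cap V_2|\ \geq\ |N_B(U\cup(Y\cap V_1))|\ \geq\ |U|+|Y\cap V_1|+2 ,
\]
and $Y$ is balanced.

ii) For $i\in\{1,2\}$ take a tripod in $X_i$ with root $a_i$.
Delete the four edges $a_ib_j$ from $B_X$ and add the two tripods.
The result is a conformal subgraph of $B$, and bicontractions within the tripods turn it into $B_X$.
Now apply Theorem~\ref{thm:little}.

iii) By symmetry we may assume that $a_1,a_2\notin V(C)$.
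Let $P_1,P_2$ be an $M$-alternating cross over $C$ for a perfect matching $M$ of $B_X$.
If $a_i$ lies on one of these paths, then it is an inner vertex, and so it is matched along that path.
For $i=1$ and then $i=2$, we use the tripod in $X_i$ with root $a_i$ to remove the edges $a_ib_1$ and $a_ib_2$ from the matching and the paths.
If $M$ contains an edge $a_ib_j$, replace it by $N_j$, and otherwise add $N_0$ to $M$.
If a path uses both edges, replace its subpath $b_1a_ib_2$ by $S$.
If it uses only $a_ib_j$, replace this edge by $R_j$.

The paths remain alternating.
Indeed, if both edges are used, then one of them is in $M$ and \ref{tripod} applies.
If only $a_ib_j$ is used, then either $a_ib_j\in M$ and \ref{tripod} applies, or $a_i$ is matched into $X$ and we have added $N_0$.
Together with perfect matchings of the remaining components of $B-K$, this gives a matching cross in $B$.
\end{proof}

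\section{Finding Matching Crosses}\label{sec:finding}

Throughout this section, $C$ is a cycle in a brace $B$.
Our first lemma, a variant of one in \cite{gw}, allows us to ignore inner vertices of paths that lie on $C$.

\begin{lemma}\label{lem:extract}
Let $M$ be a perfect matching of $B$.
If the endpoints of two disjoint $M$-alternating paths interleave on $C$, then $C$ has a matching cross.
\end{lemma}

\begin{proof}
Place the vertices of $C$ in order on a circle.
Cut both paths at all of their vertices on $C$, and draw each piece as a straight chord.
We obtain two curves in a disc that join interleaved points of its boundary, so they meet.
As the paths are disjoint, a chord of one curve crosses a chord of the other.
The two corresponding pieces form a matching cross.
\end{proof}

\begin{theorem}[Little \cite{little74}]\label{thm:twoedges}
Any two distinct edges of a matching covered graph lie on a common conformal cycle.
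\end{theorem}

\begin{lemma}\label{lem:twocolours}
Let $K=\{a_1,a_2,b_1,b_2\}$ be a quad with $a_1,b_1\in V(C)$, and let $X_1,X_2$ be distinct components of $B-K$.
If $C-a_1-b_1$ has an edge $f$ with no endpoint in $X_1\cup X_2$, then $C$ has a matching cross.
\end{lemma}

\begin{proof}
Let $X=V(B)\setminus(K\cup X_1\cup X_2)$.
We first find a perfect matching $M$ of $B[X]$ and disjoint $M$-alternating paths $Q_a,Q_b$ in $B[X\cup\{a_2,b_2\}]$ that lead from $a_2$ and $b_2$ to $C$.
If $f=a_2b_2$, take trivial paths and any $M$.
Otherwise $X\neq\emptyset$, and $B_X-a_1-b_1$ is matching covered by Lemma~\ref{lem:summands}.
This graph has a conformal cycle $Z$ through $f$ and $a_2b_2$, and thus a perfect matching $M\cup\{a_2b_2\}$ for which $Z$ is alternating.
Follow the path obtained from $Z$ by deleting the edge $a_2b_2$, from each of its ends, up to the first vertex of $C$.
The two subpaths $Q_a,Q_b$ are disjoint because the path contains both endpoints of $f$.

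For each of the three ways to divide $K$ into two pairs, \ref{tripod} provides a perfect matching $M'$ of $B[X_1\cup X_2\cup K]$ and two disjoint $M'$-alternating paths that join the pairs, one through $X_1$ and one through $X_2$, and that contain the edges of $M'$ at $a_2$ and $b_2$.
For the pairs $\{a_1,b_j\}$ and $\{a_2,b_{3-j}\}$, use tripods with root $a_1$ in $X_1$ and root $a_2$ in $X_2$.
For the pairs $\{a_1,a_2\}$ and $\{b_1,b_2\}$, use the path $S$ of a tripod in $X_1$ with root $b_1$ and the matching that covers $a_2$, together with the path $S$ of a tripod in $X_2$ with root $a_1$ and the matching that covers $b_2$.

Extending these paths by $Q_a$ and $Q_b$, we can join $a_1$, $b_1$, and the endpoints of $Q_a$ and $Q_b$ on $C$ by two disjoint $(M\cup M')$-alternating paths, in any pairing.
One of the three pairings interleaves on $C$, and Lemma~\ref{lem:extract} applies.
\end{proof}

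\begin{lemma}\label{lem:trisector}
If a trisector $K$ of $B$ contains two vertices of $C$, then $C$ has a matching cross.
\end{lemma}

\begin{proof}
Let $K=\{a_1,a_2,b_1,b_2\}$.
Suppose that $C$ meets $K$ in both colour classes, say $a_1,b_1\in V(C)$.
Then $C-a_1-b_1$ has an edge.
This edge meets at most one component of $B-K$, so Lemma~\ref{lem:twocolours} applies.

By symmetry we may now assume that $V(C)\cap K=\{a_1,a_2\}$.
Let $u,v$ be the neighbours of $a_2$ on $C$.
Choose a component $Y$ of $B-K$ that contains neither of them, and put $X=V(B)\setminus(K\cup Y)$.
The graph $B_X-a_1-b_1$ has a conformal cycle $Z$ through $a_2u$ and $a_2v$.
Let $M$ be a perfect matching of this graph for which $Z$ is alternating.
Neither $M$ nor $Z$ contains $a_2b_2$, so both lie in $B$.
A tripod in $Y$ with root $b_1$ gives a perfect matching $M'$ of $B[Y\cup\{a_1,b_1\}]$ and an $M'$-alternating $a_1$-$a_2$-path $S$ with interior in $Y$.
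The paths $S$ and $Z-a_2$ are disjoint and $(M\cup M')$-alternating, and their endpoints interleave on $C$.
Again Lemma~\ref{lem:extract} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finding}]
For a subpath $P=a_1b_1a_2b_2$ of $C$, let $B^P$ be the brace obtained from $B$ by adding the edge $a_1b_2$ if it is missing.
Suppose that the $4$-cycle $P+a_1b_2$ has a conformal cross $P_1,P_2$ in $B^P$.
Then $P_1\cup P_2+a_1b_1+a_2b_2$ is a conformal cycle of $B$.
So $P_1$ and $P_2$ are alternating for a perfect matching of $B$, and their endpoints interleave on $C$.
This contradicts Lemma~\ref{lem:extract}.
Hence every $B^P$ is Pfaffian by Proposition~\ref{prop:conformal}, and so is $B$.

We find the reduction by induction on $|V(B)|$.
Suppose that $B$ has a trisector $K$.
By Lemma~\ref{lem:trisector}, $C$ has at most one vertex in $K$, so $C-K$ lies in a single component $X$ of $B-K$.
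Divide the other components into two non-empty groups, with unions $Y$ and $Y'$.
Then $B$ is a trisum of $B_X$, $B_Y$, and $B_{Y'}$.
By Lemma~\ref{lem:summands}, these graphs are braces and $C$ has no matching cross in $B_X$.
So $B_X$ is a first order $C$-reduction of $B$ to which the induction hypothesis applies.

Now suppose that $B$ has no trisector.
Then no $B^P$ has one, so every $B^P$ is planar by Theorem~\ref{thm:structure}.
Moreover, $B-V(P)$ is connected, by Lemma~\ref{lem:twocolours} with $K=V(P)$ and $f=a_2b_2$.
The cycle $P+a_1b_2$ is thus induced and non-separating in $B^P$, and so it bounds a face.
It follows that $B$ is planar and that every subpath of $C$ of length three lies on a facial cycle of $B$.
As $B$ is $3$-connected, its facial cycles do not depend on the drawing \cite{whitney}, and no two of them share two edges.
Consecutive subpaths of length three share two edges, so they all lie on the same facial cycle.
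This cycle is $C$.
\end{proof}

\section{Excluding Matching Crosses}\label{sec:excluding}

For the converse we perform all reductions at once, and place everything that they remove into faces.

\begin{definition}[Layout]
Let $C$ be a cycle in a brace $B$.
A \emph{$C$-layout} of $B$ consists of an induced subgraph $G$, drawn without crossings in a closed disc whose boundary is $C$, and a partition of $V(B)\setminus V(G)$ into sets $X_F$ indexed by some of the faces $F$ of $G$ in the disc.
Each of these faces must be bounded by a $4$-cycle $K_F$ such that $N(X_F)\subseteq V(K_F)$ and $V(K_F)\cap V(C)$ is monochromatic.
\end{definition}

Note that a Pfaffian brace has no subgraph $K_{2,3}$.
The three $4$-cycles of such a subgraph would be conformal and thus have sign $-1$, although together they use each of its edges twice.

\begin{lemma}\label{lem:layout}
Let $B$ be a Pfaffian brace with a planar $C$-reduction in which $C$ bounds a face.
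Then $B$ is a spanning subgraph of a Pfaffian brace $B^*$ that has a $C$-layout.
\end{lemma}

\begin{proof}
We use induction on the number of first order reductions.
If there are none, take $G=B^*=B$.
Otherwise let the first one express $B$ as a trisum of $H,B_1,B_2$ at a $4$-cycle $K$, with $C\subseteq H$.
All three summands are Pfaffian by Lemma~\ref{lem:summands}.
By induction, $H$ is a spanning subgraph of a Pfaffian brace $H^*$ with a $C$-layout $(G,(X_F)_F)$.
Put $B^*=H^*\cup B_1\cup B_2$.
This is a brace, as it arises from $B$ by adding edges.

Suppose that $K$ has a conformal cross $P_1,P_2$ in $B^*$, and let $Y$ be the component of $B^*-V(K)$ that contains the interior of $P_1$.
This interior is not balanced, whereas $Y$ and $Y\setminus V(P_1\cup P_2)$ are.
So $Y$ contains the interior of $P_2$ too.
The cross thus lies in one of $H^*,B_1,B_2$ and is conformal there, contrary to Proposition~\ref{prop:conformal}.
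Hence there is no such cross, and $B^*$ is Pfaffian by the same proposition.

It remains to place the set $X=V(B^*)\setminus V(H^*)$, whose neighbours all lie on $K$.
Suppose that $K$ has a vertex $y$ in some $X_F$.
The two neighbours of $y$ on $K$ lie in $X_F\cup V(K_F)$.
They do not both lie on $K_F$, since then they would have three common neighbours in $H^*$.
So one of them is in $X_F$, and therefore $V(K)\subseteq X_F\cup V(K_F)$.
We add $X$ to $X_F$.

Otherwise $K$ is a cycle of $G$.
Delete from $G$ all vertices drawn strictly inside $K$.
As $K$ has no chord, its inside becomes a face $F'$.
Let $X_{F'}$ be the union of $X$, the deleted vertices, and the sets $X_F$ of the former faces inside $K$.
All neighbours of $X_{F'}$ lie on $K$, the set $V(K)\cap V(C)$ is monochromatic, and the faces outside $K$ are unchanged.
In both cases we have a $C$-layout of $B^*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:excluding}]
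A matching cross in $B$ is also one in $B^*$.
By Lemma~\ref{lem:layout} we may therefore assume that $B$ itself has a $C$-layout $(G,(X_F)_F)$.
Suppose that $P_1,P_2$ is an $M$-alternating cross over $C$ for a perfect matching $M$ of $B$.
Each excursion of $P_1$ or $P_2$ into a set $X_F$ joins two vertices of $K_F$.
Replace it by the corresponding side or diagonal of the quadrilateral $F$.
This turns the paths into two curves in the disc with interleaved endpoints, and these curves must meet.
Since the paths are disjoint, the curves can only meet where the two diagonals of a face cross.

So there is a face $F$, with $V(K_F)=\{a_1,a_2,b_1,b_2\}$, such that one of the paths, say $P_1$, has an $a_1$-$a_2$-subpath $S_1$, the other has a $b_1$-$b_2$-subpath $S_2$, and both subpaths have their interiors in $X_F$.
By the symmetry between the colour classes we may assume that $a_1,a_2\notin V(C)$.
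Both $S_i$ have even length, so each has exactly one end-edge in $M$.
Say that these are the edges at $a_1$ and $b_1$.

Now $a_2$ is an inner vertex of $P_1$, so it is matched to its neighbour on $P_1$ outside $S_1$.
This neighbour is not in $X_F$.
Otherwise $P_1$ would have to leave $X_F$ again through a further vertex of $K_F$, and all four of them lie on $S_1$ or on $P_2$.
The set $X_F$ is a union of components of $B-V(K_F)$, and hence is balanced.
As $a_1$ and $b_1$ are matched into $X_F$ and $a_2$ is not, neither is $b_2$.
Consequently $M$ contains a perfect matching of $B[X_F]-V(S_1\cup S_2)$.
The other components of $B-V(K_F)$ have perfect matchings too.
Thus $S_1,S_2$ is a conformal cross over $K_F$, contrary to Proposition~\ref{prop:conformal}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The proof gives slightly more than the statement in \cite{gw}.
The cycle $C$ need not be conformal, and if it has no matching cross, then by Lemma~\ref{lem:trisector} every $4$-cycle used in the reduction meets $C$ in at most one vertex.

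The existence of conformal crosses over $4$-cycles in non-Pfaffian braces is also the structural fact behind the algorithm of \cite{gw} for the $2$-linkage problem for alternating paths.
Section~\ref{sec:conformal} derives this fact from the definition of a Pfaffian graph and Theorem~\ref{thm:braces} alone.
The structure theorem for Pfaffian braces enters the present paper only once, to show that the graphs $B^P$ are planar when they have no trisector.
It would be interesting to know whether this step also has a short direct proof.

\end{document}
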